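\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{{\bf Thermal delocalization of scalar dark matter in the extra dimension}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a singlet scalar which is localized in an extra dimension and couples to the Higgs doublet on the brane. Summing the coannihilations of its whole Kaluza-Klein tower, we show that the relic density is fixed by the thermal probability density at the brane, whereas direct detection sees only the ground state. For a Gaussian profile, the known solution at about three widths from the brane is excluded away from the Higgs resonance. We find a second branch of solutions, on which the squared distance is linear in the coupling instead of logarithmic, with points below the LZ limit at $1.5$--$1.7$ widths. On a flat orbifold with brane masses we obtain, at leading order, the observed relic density for every mass from $0.2$ to $3$ TeV with a nucleon cross section below $6\times10^{-50}\,{\rm cm}^2$. The four dimensional singlet is excluded throughout this range. We also derive a lower bound on the coupling which holds for all profiles that rise monotonically away from the brane.
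\end{abstract}
\thispagestyle{empty}
\newpage
\setcounter{page}{1}

The dark matter (DM) density, $\Omega h^2=0.120\pm0.001$ \cite{Planck}, can be explained by the thermal freeze-out of a particle with a weak scale mass \cite{Bertone}. The simplest candidate is a real singlet coupled to the Higgs doublet of the standard model (SM) \cite{Silveira,McDonald,Burgess,Cline}. Here one coupling controls both annihilation and nuclear scattering, and the LZ limit \cite{LZ} now leaves only the resonance region, $59$--$63$ GeV, and masses above about $20$ TeV \cite{Escudero}. The gap can be reopened by a second singlet with independent couplings \cite{Casas,DiazSaez}, using coannihilation \cite{Griest} with a partner that interacts more strongly than the DM itself \cite{DAgnolo}. Extra dimensions supply Kaluza-Klein (KK) partners automatically \cite{Servant}. Bulk singlets with a Higgs portal have been studied in warped \cite{Ponton}, spherical \cite{Winslow} and flat \cite{Lineros} spaces, and in the last case KK coannihilation was found to \emph{increase} the nucleon cross section. The suppression of couplings by separation in an extra dimension is a familiar idea \cite{AHS}, recently applied to secluded DM in \cite{DiMauro}. The work closest to ours is that of Iltan \cite{Iltan}, who gave the singlet zero mode a Gaussian profile of width $\sigma$, kept only this mode, and inferred from the relic density a distance of about $3\sigma$ from the brane. That solution has the same couplings as the four dimensional singlet and is therefore excluded together with it.

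In this work we keep the single bulk field and the single brane coupling of \cite{Iltan}, and solve the relic density problem for the full tower and an arbitrary profile. When the KK gap is comparable to the freeze-out temperature, the DM is spread out in the extra dimension and reaches the brane. Later it settles into the ground state, whose overlap with the brane is exponentially small. We first derive the general relic density condition. We then apply it to a Gaussian of any width and to a flat orbifold, and finally bound the size of the effect for all monotone profiles.

Let the extra coordinate $y\in[-L,L]$, $L=\pi R$, be periodic, with the SM at $y=0$. For a real singlet $\phi$, odd under a $Z_2$ symmetry, we take
\begin{equation}
{\cal L}={\cal L}_{SM}+\frac12\int dy\,\Big[(\partial_\mu\phi)^2-(\partial_y\phi)^2-U(y)\,\phi^2\Big]-\frac g2\,\phi^2\big|_{y=0}\,X\,,
\label{lag}
\end{equation}
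where $X=\Phi^\dagger\Phi-v^2/2$, $\Phi$ is the Higgs doublet, $v=246.2$ GeV and $g>0$. Up to a sign, $g$ is $2\lambda_{5S}$ of \cite{Iltan}. The function $U$ may contain brane mass terms, so the subtraction in $X$ is a convention which makes $U$ the potential in the electroweak vacuum.\footnote{Like other scalar masses, the brane mass terms are renormalized parameters and are not protected by a symmetry. We leave out gravity and the stabilization of the radius.} We expand $\phi=\sum_n f_n(y)S_n(x)$, with
\begin{equation}
(-\partial_y^2+U)f_n=m_n^2f_n\,,\qquad \int_{-L}^{L}f_n^2\,dy=1\,.
\label{modes}
\end{equation}
The DM particle is $S_0$, with mass $m\equiv m_0$. Since $U=m^2+f_0''/f_0$, its mass and profile determine the entire tower. The portal couplings form a matrix of rank one,
\begin{equation}
\lambda_{ij}=g f_i(0)f_j(0)\,,\qquad \lambda_n\equiv\lambda_{nn}\,,\qquad \lambda_{ij}^2=\lambda_i\lambda_j\,.
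\label{rankone}
\end{equation}

The spin independent nucleon cross section is \cite{Escudero}
\begin{equation}
\sigma_{SI}=\frac{\lambda_0^2f_N^2m_N^4}{4\pi m_h^4m^2}=9.26\times10^{-45}\,{\rm cm}^2\,\Big(\frac{\lambda_0\,{\rm TeV}}{m}\Big)^2,
\label{sigSI}
\end{equation}
for $f_N=0.308$ and $m_h=125.2$ GeV. All interaction vertices lie on the brane, so every external $S_0$ line carries a factor $f_0(0)$. The suppression of $\sigma_{SI}$ by $f_0(0)^4$ therefore holds to all orders in perturbation theory. For $m\geq0.2$ TeV we approximate the LZ limit by
\begin{equation}
\sigma_{SI}<3\times10^{-47}\,{\rm cm}^2\,\frac{m}{\rm TeV}\,,\qquad\mbox{that is,}\qquad \lambda_0<0.057\,\Big(\frac{m}{\rm TeV}\Big)^{3/2}.
\label{LZlim}
\end{equation}

At a temperature $T\ll m$ only modes with $m_n-m=O(T)$ are populated. We work at tree level and at leading order in $T/m$, so that these modes annihilate at $s=4m^2$. By eq.~(\ref{rankone}), the rate of $S_iS_j\to{\rm SM}$ then factorizes,
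\begin{equation}
(\sigma v_r)_{ij}=\lambda_i\lambda_j\,\frac{C}{16\pi m^2}\,,\qquad C=C_0+C_h\,.
\label{sigij}
\end{equation}
The $WW$, $ZZ$ and $t\bar t$ channels proceed by Higgs exchange as in four dimensions \cite{Cline} and give
\begin{equation}
C_0=\frac{s^2}{(s-m_h^2)^2}\left[\frac12B\Big(\frac{m_W^2}{s}\Big)+\frac14B\Big(\frac{m_Z^2}{s}\Big)+\frac{3m_t^2}{s}\Big(1-\frac{4m_t^2}{s}\Big)^{3/2}\right],
\label{C0}
\end{equation}
with $B(r)=\sqrt{1-4r}\,(1-4r+12r^2)$. In the $hh$ channel the whole tower is exchanged in the $t$- and $u$-channels, at $t=u=m_h^2-m^2$. Adding the contact and $s$-channel graphs, we get
\begin{equation}
C_h=\frac14\sqrt{1-\frac{m_h^2}{m^2}}\left[1+\frac{3m_h^2}{s-m_h^2}-2gv^2G(m^2-m_h^2)\right]^2,
\label{Ch}
\end{equation}
where
\begin{equation}
G(P^2)=\sum_n\frac{f_n(0)^2}{m_n^2+P^2}
\label{G}
\end{equation}
is the brane to brane propagator. For $m\geq0.2$ TeV, evaluation of these expressions gives $C\geq C_0>3/4$, and $C<1.2$ at $g=0$.

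Scattering on the plasma keeps the modes in relative equilibrium, as we check in the Discussion. The fraction of particles in mode $n$ is then proportional to $e^{-(m_n-m)/T}\simeq e^{-\beta(m_n^2-m^2)}$, where $\beta=1/(2mT)$. We define
\begin{equation}
{\cal K}(y,\beta)=\sum_nf_n(y)f_n(0)\,e^{-\beta(m_n^2-m^2)}\,,\qquad Z(\beta)=\sum_ne^{-\beta(m_n^2-m^2)}\,.
\label{kernel}
\end{equation}
The effective annihilation rate is the average of eq.~(\ref{sigij}) over both indices with these fractions \cite{Griest}. The double sum is a perfect square, so
\begin{equation}
\langle\sigma v_r\rangle_{\rm eff}=\frac{C\,\lambda_T^2}{16\pi m^2}\,,\qquad \lambda_T=g\,\frac{{\cal K}(0,\beta)}{Z(\beta)}\,.
\label{master}
\end{equation}
The ratio ${\cal K}(0,\beta)/Z$ is the thermal probability density at the brane, and $\lambda_T\to\lambda_0$ as $T\to0$.

With $x=m/T$, the relic density is inversely proportional to $\int_{x_f}^\infty dx\,x^{-2}\langle\sigma v_r\rangle_{\rm eff}$ \cite{Griest}. We take $x_f=25$ and normalize to a constant rate of $0.8$ pb. These are the values used in \cite{Iltan}, and they reproduce the leading order coupling of \cite{Escudero}. In terms of $\tau=T/T_f$, the relic density condition is
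\begin{equation}
\int_0^1d\tau\,\lambda_T^2=\lambda_*^2\,,\qquad \lambda_*=\frac{0.321}{\sqrt C}\,\frac{m}{\rm TeV}\,.
\label{relic}
\end{equation}
Keeping only the zero mode gives $\lambda_0=\lambda_*$, in conflict with eq.~(\ref{LZlim}). In the full theory $\lambda_0$ can be far smaller than $\lambda_*$.

Consider first the Gaussian profile $f_0\propto e^{-(y-y_L)^2/\sigma^2}$, with $y_L=\alpha\sigma$. We take $R$ so large that the circle can be replaced by the line. The potential and the spectrum are those of an oscillator,
\begin{equation}
U=m^2-\frac{2}{\sigma^2}+\frac{4(y-y_L)^2}{\sigma^4}\,,\qquad m_n^2=m^2+\frac{4n}{\sigma^2}\,.
\end{equation}
Put $u=1/(mT\sigma^2)$. Then $Z=(1-e^{-2u})^{-1}$, and Mehler's formula for the oscillator density matrix \cite{Feynman} gives
\begin{equation}
{\cal K}(0,\beta)=\sqrt{\frac2\pi}\;\frac{e^{-2\alpha^2\tanh u}}{\sigma\sqrt{1-e^{-4u}}}\,.
\end{equation}
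Therefore
\begin{equation}
\lambda_T=\frac g\sigma\sqrt{\frac{2\tanh u}{\pi}}\;e^{-2\alpha^2\tanh u}\,,\qquad \lambda_0=\frac g\sigma\sqrt{\frac2\pi}\;e^{-2\alpha^2}\,.
\label{gauss}
\end{equation}
The thermal profile is again a Gaussian, with the enlarged width $\sigma/\sqrt{\tanh u}$. With $u_f=x_f/(m\sigma)^2$, eq.~(\ref{relic}) becomes
\begin{equation}
\lambda_*^2=\frac{2g^2m^2}{\pi x_f}\,u_f^2\int_{u_f}^\infty\frac{du}{u^2}\,\tanh u\;e^{-4\alpha^2\tanh u}\,.
\label{curve}
\end{equation}
This equation determines the location of the DM for every width. For $u_f\gg1$ it reduces to
\begin{equation}
\alpha^2=\frac12\ln\Big(\sqrt{\frac2\pi}\,\frac{g}{\sigma\lambda_*}\Big)\,,
\label{narrow}
\end{equation}
which is the relation that leads to $\alpha\sim3$ in \cite{Iltan}. All the parameters used there have $u_f>10^4$.

A second branch appears at $u_f\ll1$. Hold $z=4\alpha^2u_f$ fixed and take $\alpha$ large. The integral in eq.~(\ref{curve}) is dominated by $u=O(\alpha^{-2})$, where $\tanh u=u+O(u^3)$, and the region $u>1$ contributes only $O(e^{-3\alpha^2})$. Hence
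\begin{equation}
\lambda_*^2=\frac{g^2m^2}{8\pi x_f\,\alpha^4}\;z^2\Big[E_1(z)+O(\alpha^{-4})\Big]\,,\qquad E_1(z)=\int_z^\infty\frac{dw}{w}\,e^{-w}\,.
\label{wide}
\end{equation}
The error is controlled also at moderate $\alpha$. Since $u-u^3/3\leq\tanh u\leq u$, the square bracket is at least $E_1(z)-(1+z)e^{-z}/(48\alpha^4)$, which differs from $E_1(z)$ by about $2\%$ or less at the points used below. The function $z^2E_1(z)$ has its maximum where $2E_1(z)=e^{-z}$, at $z\simeq1.3$, with $E_1(1.3)=0.1355$. The largest distance on this branch, and the corresponding width, are thus
\begin{equation}
\alpha^2=0.0191\,\frac{gm}{\lambda_*}=0.0594\,\sqrt C\,\frac{g}{{\rm TeV}^{-1}}\,,\qquad m\sigma=8.77\,\alpha\,.
\label{alphamax}
\end{equation}
Here $\alpha^2$ is linear in $g$, in contrast to eq.~(\ref{narrow}). Eqs.~(\ref{gauss}) and (\ref{wide}) also give $\lambda_0^2/\lambda_*^2=4\alpha^2e^{-4\alpha^2}/(zE_1(z))$, so that
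\begin{equation}
\sigma_{SI}=2.17\times10^{-44}\,{\rm cm}^2\;\frac{\alpha^2e^{-4\alpha^2}}{C}\,.
\label{sigGauss}
\end{equation}
At fixed relic density, a \emph{stronger} portal coupling now gives an exponentially \emph{smaller} nucleon cross section.

The same effect occurs at weaker coupling in the simplest localizing background, the flat orbifold $S^1/Z_2$ with a mass term at each fixed point. Only even functions of $y$ are kept, and
\begin{equation}
U=M^2-2p\,\delta(y)-2p_L\,\delta(y-L)\,,
\end{equation}
which means $f_n'(0^+)=-pf_n(0)$ and $f_n'(L^-)=p_Lf_n(L)$. On $0\leq y\leq L$ the ground state is
\begin{equation}
f_0\propto\cosh qy-\frac pq\,\sinh qy\,,\qquad m^2=M^2-q^2\,.
\label{f0orb}
\end{equation}
We use $q$ as a parameter in place of $p_L=f_0'(L)/f_0(L)$, and assume $0\leq p<q\tanh qL$. Then $f_0>0$, so it is indeed the ground state, and $p_L>0$. The right side of eq.~(\ref{f0orb}) equals one at $y=0$ and exceeds $\frac12(1-p/q)e^{qy}$ everywhere. Normalizing it gives
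\begin{equation}
\lambda_0\leq\frac{4qg}{(1-p/q)^2\,(e^{2qL}-1)}\,.
\label{lam0orb}
\end{equation}

To bound $\lambda_T$ from below we estimate ${\cal K}$ and $Z$ separately. The function $e^{\beta q^2}{\cal K}$ solves the free heat equation on $(0,L)$, with the boundary conditions above and initial value $\delta(y)$. Without the second brane the solution would be
\begin{equation}
{\cal K}_\infty(y,\beta)=\frac{1}{\sqrt{4\pi\beta}}\left[e^{-y^2/4\beta}+p\int_0^\infty dw\,e^{pw}\,e^{-(y+w)^2/4\beta}\right].
\end{equation}
This is positive and decreasing in $y$. The difference $D=e^{\beta q^2}{\cal K}-{\cal K}_\infty$ therefore vanishes initially, obeys the homogeneous condition at $y=0$, and has a non-negative source at the other end,
\[
D'-p_LD=p_L{\cal K}_\infty-{\cal K}_\infty'\geq0\qquad(y=L)\,.
\]
The comparison principle for the heat equation \cite{Protter} gives $D\geq0$. In addition, ${\cal K}_\infty(0,\beta)$ is at least as large as its first term, and at least as large as the contribution of the bound state $\sqrt p\,e^{-p|y|}$ to its spectral sum. Thus
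\begin{equation}
e^{\beta q^2}{\cal K}(0,\beta)\geq\max\Big\{(4\pi\beta)^{-1/2},\;p\,e^{\beta p^2}\Big\}\,.
\label{Klow}
\end{equation}

For $Z$ we use the min-max principle: if a Dirichlet condition is imposed at one end, the $n$th eigenvalue of the new problem is at most the $(n+1)$th eigenvalue of the old one. Let $\epsilon_n=m_n^2-M^2$, so that $\epsilon_0=-q^2$. For $p=0$, a Dirichlet condition at $L$ gives $\epsilon_n\geq(n-\frac12)^2\pi^2/L^2$ for $n\geq1$. By Poisson summation these levels contribute at most
\[
\frac{L}{\sqrt{4\pi\beta}}\sum_{j\in\mathbb Z}(-1)^je^{-j^2L^2/\beta}\leq\frac{L}{\sqrt{4\pi\beta}}
\]
to $e^{\beta q^2}Z=\sum_ne^{-\beta\epsilon_n}$. For $p>0$, a Dirichlet condition at $L$ gives $\epsilon_1\geq-p^2$, because $-p^2$ is the lowest level on the half line. Dirichlet conditions at both ends give $\epsilon_n\geq(n-1)^2\pi^2/L^2$ for $n\geq2$, and comparison with an integral bounds the contribution of these levels again by $L/\sqrt{4\pi\beta}$. Together with eq.~(\ref{Klow}) this proves
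\begin{align}
\lambda_T&\geq\frac{g}{L+\sqrt{4\pi\beta}\,e^{\beta q^2}}&&(p=0)\,,\label{lowA}\\
\lambda_T&\geq\frac{g\,p}{1+e^{\beta(q^2-p^2)}+L\,e^{-\beta p^2}/\sqrt{4\pi\beta}}&&(p>0)\,.\label{lowB}
\end{align}
When the branes are moved apart, $\lambda_0$ falls exponentially, while these bounds fall only as $1/L$.

Finally we ask how large the effect can be. On the orbifold, let $f_0$ be any profile with $f_0'\geq0$ on $(0,L)$. We claim that
\begin{equation}
{\cal K}(0,\beta)\leq f_0(0)^2+\frac{1}{\sqrt{4\pi\beta}}\,.
\label{Kup}
\end{equation}
To prove this, set $F(y,\beta)={\cal K}(y,\beta)/(f_0(y)f_0(0))$. It satisfies
\begin{equation}
\partial_\beta F=F''+2\,\frac{f_0'}{f_0}\,F'\,,\qquad F'(0)=F'(L)=0\,,\qquad \int_{-L}^Lf_0^2F\,dy=1\,,
\label{drift}
\end{equation}
with initial value $\delta(y)/f_0(0)^2$. We regard the delta function as a limit of smooth bumps that decrease in $|y|$. The derivative $F'$ obeys a linear parabolic equation, vanishes at both ends and is initially non-positive, so $F'\leq0$ at all times. The normalization in eq.~(\ref{drift}) then implies $F(L,\beta)\leq1$. Now compare $F$ with
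\[
\bar F=1+\frac{e^{-y^2/4\beta}}{f_0(0)^2\sqrt{4\pi\beta}}\,.
\]
This function dominates $F$ initially and at $y=L$, and $\bar F'(0)=0$. It is a supersolution, because
\[
\partial_\beta\bar F-\bar F''-2\,\frac{f_0'}{f_0}\,\bar F'=-2\,\frac{f_0'}{f_0}\,\bar F'\geq0\,.
\]
Hence $F\leq\bar F$, which at $y=0$ is eq.~(\ref{Kup}). Since $Z\geq1$, it follows that $\lambda_T\leq\lambda_0+g\sqrt{mT/2\pi}$. The triangle inequality applied to eq.~(\ref{relic}) then gives the profile independent bound
\begin{equation}
g\geq\sqrt{4\pi x_f}\;\frac{\lambda_*-\lambda_0}{m}\,.
\label{gmin}
\end{equation}
\\
{\Large\textbf{Discussion}}
\\ \\
The relic density requires a large enough coupling, and two consistency conditions limit it from above. The first is vacuum stability. By the Cauchy-Schwarz inequality,
\[
\int dy\,(\phi'^2+U\phi^2)=\sum_nm_n^2S_n^2\geq\frac{\phi(0)^2}{G(0)}\,.
\]
As $X\geq-v^2/2$, the electroweak vacuum is the absolute minimum of the classical potential if $gv^2G(0)\leq2$. On the orbifold, $G(P^2)=1/[2(\sqrt{M^2+P^2}-p)]$ up to terms of order $e^{-2ML}$. For a wide Gaussian, $U$ is nearly constant within a Compton wavelength of the brane, and the same formula holds at leading order in $1/x_f$ with $M=m$ and $p=0$. The condition is therefore
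\begin{equation}
g\,v^2\leq4\,(M-p)\,.
\label{stab}
\end{equation}

The second condition is unitarity of $S_i\Phi\to S_j\Phi$. At high energy the $s$-wave matrix of the contact interaction has rank one, and its eigenvalue has modulus
\begin{equation}
|a_0|=\frac{g}{16\pi}\sum_{m_n^2<s}f_n(0)^2\Big(1-\frac{m_n^2}{s}\Big)\simeq\frac{g}{16\pi}\left[\frac{2\,(s-M^2)^{3/2}}{3\pi s}+\frac p2\right].
\label{unit}
\end{equation}
In the last step we replaced the closely spaced levels by the weight $\pi^{-1}k^2dk/(k^2+p^2)$, with $m_n^2=M^2+k^2$, and added the weight $p$ of the brane bound state. The limit $|a_0|=1/2$ is reached near $\sqrt s=\Lambda\simeq12\pi^2/g$. We require $|a_0|\leq1/2$ up to $\sqrt s=5m$, well above the annihilation energy $2m$. This means $gm\leq25.2$ for $p=0$, and $gm\leq22.7$ for solution III below.

Table~\ref{tabG} lists three Gaussian solutions, calculated from eqs.~(\ref{C0}), (\ref{Ch}), (\ref{alphamax}) and (\ref{sigGauss}). They satisfy both conditions and the LZ limit, and they place the DM at $1.5\sigma$--$1.7\sigma$ from the brane. Since $\sigma_{SI}$ depends exponentially on $\sqrt C$, its value is sensitive to corrections to the annihilation rate. The point at $0.6$ TeV has the largest margin. It stays just below the limit even if the $hh$ channel, which supplies nearly half of the rate, is dropped: then $C=0.80$ and $\sigma_{SI}=1.7\times10^{-47}\,{\rm cm}^2$.

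Table~\ref{tabO} gives three orbifold solutions, each valid over an interval of masses. To derive them, insert $\beta=12.5/(m^2\tau)$ in eqs.~(\ref{lowA}) and (\ref{lowB}). Discard $\tau<0.3$, and divide $0.3\leq\tau\leq1$ into seven equal intervals. Each term in the denominators is monotone in $\tau$, so we can replace it by its larger endpoint value. In order of increasing $\tau$, the resulting upper bounds on $gm/\lambda_T$ are
\begin{equation}
\begin{array}{lccccccc}
{\rm I:}&77.7,&62.1,&54.3,&49.6,&46.5,&44.2,&42.5\,,\\
{\rm II:}&92.7,&77.1,&69.3,&64.6,&61.5,&59.2,&57.5\,,\\
{\rm III:}&20.0,&16.7,&15.4,&14.9,&14.7,&14.7,&14.8\,.
\end{array}
\end{equation}
Summing the inverse squares gives $\int_0^1d\tau\,\lambda_T^2\geq(gm/N)^2$, with $N=60.9$, $79.5$ and $18.7$ respectively. On the other hand, $C>3/4$ implies $\lambda_*<0.371\,m/{\rm TeV}$. At $g_{\max}=0.371\,N\,{\rm TeV}^{-1}$ the annihilation is thus at least as strong as required, and at $g=0$ it vanishes. By continuity, eq.~(\ref{relic}) has a solution with $g\leq g_{\max}$. Lowering $g$ only improves eqs.~(\ref{LZlim}), (\ref{stab}) and (\ref{unit}), so it suffices to test them at $g_{\max}$. This gives the mass ranges in the table, and the cross sections follow from eqs.~(\ref{sigSI}) and (\ref{lam0orb}).

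Solution III is our main phenomenological result. For every mass from $0.2$ to $3$ TeV it yields the observed relic density with
\begin{equation}
g\leq7\,{\rm TeV}^{-1}\,,\qquad \sigma_{SI}<5.5\times10^{-50}\,{\rm cm}^2\,,
\end{equation}
at least a hundred times below the LZ limit. Its SM brane binds a second state, so it is the solution closest to the two-singlet models \cite{Casas,DiazSaez}, which reach similar masses. In those models the DM coupling is an independent parameter which is chosen to be small. Here it is derived from the same $g$ that drives the annihilation, and its smallness follows from locality. Solutions I and II have no second bound state and work by thermal spreading alone.

For monotone profiles the coupling cannot be made much smaller. Suppose that $0.2\leq m/{\rm TeV}\leq3$, that eq.~(\ref{LZlim}) holds, and that $g\leq3.4\,{\rm TeV}^{-1}$. The Laplace transform of eq.~(\ref{Kup}) gives
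\[
G(P^2)\leq\frac{f_0(0)^2}{m^2+P^2}+\frac{1}{2\sqrt{m^2+P^2}}\,,
\]
and hence $0<2gv^2G(m^2-m_h^2)<1$. By eq.~(\ref{Ch}), $C$ is then below its value at $g=0$, so $C<1.2$. Eq.~(\ref{gmin}) now gives
\[
g\geq17.7\,\Big(0.293-0.057\sqrt{m/{\rm TeV}}\Big)\,{\rm TeV}^{-1}>3.4\,{\rm TeV}^{-1}\,,
\]
a contradiction. In this mass range, every monotone localization compatible with LZ therefore has $g>3.4\,{\rm TeV}^{-1}$. If $U\ll\Lambda^2$ near the brane, so that eq.~(\ref{unit}) applies, tree level unitarity fails below about $35$ TeV.

We next check the relative equilibrium assumed in eq.~(\ref{master}), which can fail for very small couplings \cite{Garny}. An order of magnitude estimate from one channel is enough. Take scattering on $b$ quarks and antiquarks by Higgs exchange, with Boltzmann statistics, and neglect the recoil and the quark mass in the kinematics. For $\delta=m_j-m_i\geq0$ the rate is
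\begin{equation}
\Gamma_{i\to j}\simeq\frac{3m_b^2\lambda_i\lambda_j}{4\pi^3m^2}\int_0^\infty\!dk\int_{-1}^1\!\frac{dc}{2}\,\frac{k^2(k+\delta)^2(1-c)\,e^{-(k+\delta)/T}}{[m_h^2+2k(k+\delta)(1-c)]^2}\,.
\end{equation}
Apart from the factor $e^{-\delta/T}$, the integrand increases with $\delta$. At $\delta=0$ the mean squared momentum transfer, weighted with the numerator, is $80T^2$. Jensen's inequality then gives, for the rate out of the ground state,
\begin{equation}
\Gamma_0\gtrsim\frac{18\,m_b^2\,T^5\,\lambda_0\,[\,g\,{\cal K}(0,\beta)-\lambda_0]}{\pi^3m^2\,(m_h^2+80T^2)^2}\,.
\end{equation}
We use $m_b=3$ GeV and the Hubble rate $H\simeq1.3\times10^{-18}\,T^2/{\rm GeV}$. At the tabulated couplings we find $\Gamma_0/H\gtrsim5\times10^3$ at $T_f$ and $\Gamma_0/H\gtrsim2\times10^2$ at $0.3\,T_f$. These rates scale as $g^2$. They are far above the depletion rate, which is about $x_fH$ at $T_f$ and of order $H$ at $0.3\,T_f$. Scattering on $W$, $Z$, $h$ and $t$ increases them further, and the excited modes have larger couplings and convert faster.\footnote{A Gaussian mode decouples if $\sqrt2\,\alpha$ is a zero of its Hermite polynomial. Only finitely many modes lie below the cutoff, and we take $\alpha$ away from these isolated values.}

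After freeze-out the tower decays to the ground state. The first excited mode is about $1\%$ heavier than the DM, and its muon channel alone has the width
\begin{equation}
\Gamma(S_1\to S_0\,\mu^+\mu^-)=\frac{\lambda_0\lambda_1\,m_\mu^2\,(m_1-m)^5}{240\,\pi^3m^2m_h^4}\,.
\end{equation}
At the tabulated couplings this gives lifetimes of $10^{-3}$ s or less, so nucleosynthesis is unaffected. The annihilation rate in galaxies today is reduced from $0.8$ pb by $\lambda_0^2/\lambda_*^2\lesssim10^{-2}$, and all modes are too heavy to appear in Higgs decays.

The plasma also modifies the brane potential. At $T\leq120$ GeV, which covers all our solutions, the Higgs condensate is reduced and $\langle X\rangle<0$. This is equivalent to increasing $p$ by $g|\langle X\rangle|/2$. Let $\tilde Z=\sum_ne^{-\beta m_n^2}$. Then $\partial_p\ln\tilde Z=2\beta\lambda_T/g$, and $\ln\tilde Z$ is convex in $p$, because $p$ enters the operator in eq.~(\ref{modes}) linearly. The shift can therefore only increase $\lambda_T$, and the upper bounds in Table~\ref{tabO} remain valid.

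All numbers above come from the closed formulas, at tree level and at leading order in $1/x_f$. We have not integrated the Boltzmann equations numerically. The loop parameters $gm/16\pi^2$ and $g^2v^2/16\pi^3$ are below $0.2$ in both tables. Including the logarithmic variation of $x_f$, we expect corrections of some tens of percent to the annihilation rate. On the orbifold these are absorbed by a small change of $g$, which moves the ends of the mass ranges and changes $\sigma_{SI}$ by a similar percentage.

One loop effect is larger. The tower contributes $\frac12\int\frac{d^4P}{(2\pi)^4}\ln[1+gXG(P^2)]$ to the Higgs potential, and the cubic term $g^3X^3\Lambda/(384\pi^2)$ needs a brane counterterm. With $\Lambda=12\pi^2/g$, its natural size corresponds to a relative shift $g^2v^4/(16m_h^2)$ of the Higgs trilinear coupling. For solution III the shift is about $0.7$ or less, well within the present limit of roughly six times the SM value \cite{HH}. For solutions I and II and for the Gaussian points it is $7$--$21$ at the tabulated couplings. These solutions require a partial cancellation against the counterterm, and for them the classical condition (\ref{stab}) is only indicative.

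To summarize, the annihilation of a localized bulk singlet is governed by its thermal density at the brane, eq.~(\ref{master}), and its scattering on nuclei by the ground state alone. For a Gaussian profile, eq.~(\ref{curve}) extends the location estimate of \cite{Iltan} to all widths and reveals the new branch (\ref{alphamax}), on which the LZ limit is met at $1.5\sigma$--$1.7\sigma$. On the flat orbifold, one field with one portal coupling gives non-resonant thermal DM at every mass from $0.2$ to $3$ TeV, compared with the lower limit of about $20$ TeV for one field in four dimensions. For monotone profiles the coupling is bounded from below by eq.~(\ref{gmin}). The accompanying KK states lie about a percent above the DM mass, and the Higgs self-coupling offers a test of the scenario even where nuclear recoils are out of reach.

\begin{table}[htb]
\centering
\begin{tabular}{ccccccc}
\hline
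$m$ (TeV)&$g$ (TeV$^{-1}$)&$C$&$\alpha$&$m\sigma$&$\sigma_{SI}$ (cm$^2$)&LZ limit (cm$^2$)\\
\hline
0.5&31&1.48&1.50&13.1&$4\times10^{-48}$&$1.5\times10^{-47}$\\
0.6&38&1.52&1.67&14.6&$6\times10^{-49}$&$1.8\times10^{-47}$\\
0.7&35&1.11&1.48&13.0&$7\times10^{-48}$&$2.1\times10^{-47}$\\
\hline
\end{tabular}
\caption{Gaussian solutions on the wide branch, at $z=1.3$.}
\label{tabG}
\end{table}

\begin{table}[htb]
\centering
\begin{tabular}{lcccccc}
\hline
&$q^2/m^2$&$p/q$&$mL$&$g_{\max}$ (TeV$^{-1}$)&$\sigma_{SI}^{\max}$ (cm$^2$)&$m$ (TeV)\\
\hline
I&0.02&0&25&22.6&$1.1\times10^{-48}$&0.35--1.1\\
II&0.02&0&40&29.5&$3.9\times10^{-52}$&0.45--0.85\\
III&0.08&0.8&20&7.0&$5.5\times10^{-50}$&0.2--3\\
\hline
\end{tabular}
\caption{Orbifold solutions. For each mass in the last column, the observed relic density is obtained at some $g\leq g_{\max}$, with $\sigma_{SI}\leq\sigma_{SI}^{\max}$ and with the stability and unitarity conditions satisfied.}
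\label{tabO}
\end{table}

\clearpage
\end{document}
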